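\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\tens}{\otimes}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bE}{{\mathbb{E}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\be}{{\mathbf{e}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Q}{{\mathcal{Q}}}
\renewcommand{\P}{{\mathcal{P}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

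\title[Parameters of $L_p$-multipliers on quantum tori]{The set of parameters of an $L_p$-multiplier on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification:} 46L51; 46L52; 43A22.}
\thanks{{\it Key words:} Quantum tori, Fourier multipliers, $\Lambda(p)$-sets}

\begin{abstract}
Ricard proved that the boundedness of a Fourier multiplier on
$L_p(\bT^2_\theta)$ may depend on $\theta$. We describe this dependence
completely, for all $d\geq2$ and $1<p\neq2<\infty$: the sets of parameters
at which one symbol is bounded on $L_p(\bT^d_\theta)$ are exactly the
$F_\sigma$ sets that are stable under change of sign and rational
translations. For all $1\leq p\leq\infty$, we also decide when every
multiplier of one torus is a multiplier of another, and we compute the norm
of this inclusion when the first torus is irrational.
\end{abstract}
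\maketitle

\section{Introduction}

All quantum tori of dimension $d$ have a Fourier basis indexed by $\bZ^d$,
so a single symbol defines a multiplier on each of them. Chen, Xu and Yin
\cite{CXY} proved that its completely bounded norm on $L_p$ is the same on
all these tori, and asked about the usual norm. Ricard \cite{R} showed that
this one does vary. For $1<p\neq2<\infty$ and irrational $\theta$, he found a
multiplier of $L_p(\bT^2)$ that is unbounded on $L_p(\bT^2_\theta)$
\cite[Theorem 3.7]{R}. He deduced the same with $\bT^2_\gamma$ in place of
$\bT^2$ when $1,\gamma,\theta$ are rationally independent
\cite[Corollary 3.12]{R}, and he gave examples for $p=\infty$. We know of no
later improvement. Our purpose is to find all the ways in which boundedness
can depend on the parameter.

We refer to \cite{PX,P} for noncommutative $L_p$-spaces and to \cite{CXY}
for quantum tori. Throughout, $d\geq2$, $\bT=\bR/\bZ$, $e(t)=e^{2i\pi t}$,
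$|t|_\bT$ is the distance from $t$ to $\bZ$, and $(\be_i)$ is the basis of
$\bZ^d$. Let $\Theta_d$ be the space of real skew symmetric matrices of size
$d$ and $\Q_d$ the subset of rational ones. For $\theta\in\Theta_d$, put
$\theta(m,m')=\sum\theta_{ij}m_im'_j$. The algebra $L_\infty(\bT^d_\theta)$ is
generated by unitaries $U_1,\dots,U_d$ whose monomials
$U^m=U_1^{m_1}\cdots U_d^{m_d}$ satisfy
$$U^mU^{m'}=e(\theta(m,m'))\,U^{m'}U^m,\qquad \tau(U^m)=1_{m=0}.$$
For $S\subset\bZ^d$, $\P_S$ is the span of the $U^m$, $m\in S$. Given
$\phi:\bZ^d\to\bC$, let $M_\phi(U^m)=\phi(m)U^m$ and let
$\|\phi\|_{p,\theta}\in[0,\infty]$ be the norm of $M_\phi$ on polynomials for
the norm of $L_p(\bT^d_\theta)$. We put
$$\M_p(\theta)=\{\phi\,;\,\|\phi\|_{p,\theta}<\infty\},\qquad
B_p(\phi)=\{\theta\,;\,\|\phi\|_{p,\theta}<\infty\},\qquad
\alpha=\Big|\frac12-\frac1p\Big|.$$
By duality, $\|\phi\|_{p,\theta}=\|\bar\phi\|_{p',\theta}$.

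Our main result, Theorem \ref{main}, says that for $1<p\neq2<\infty$
\begin{center}
\emph{the sets $B_p(\phi)$ are exactly the $F_\sigma$ sets $B$ with
$B=-B=B+\Q_d$.}
\end{center}
For instance, when $d=2$, some symbol is bounded precisely for
$\theta\in\pm\sqrt2+\bQ$, another one precisely for algebraic $\theta$, and a
third one precisely when $\theta$ is not a Liouville number. The choice
$B=\bQ$ gives Ricard's theorem with one symbol for all irrational $\theta$.

The second result includes $p=1$ and $p=\infty$. Let $C_p(\gamma,\theta)$ be
the best constant in $\|\phi\|_{p,\theta}\leq C\|\phi\|_{p,\gamma}$. By the
closed graph theorem, it is finite if and only if
$\M_p(\gamma)\subset\M_p(\theta)$. Let $\ind(r)$ be the index in $\bZ^d$ of
$\{m\,;\,rm\in\bZ^d\}$, which is finite if and only if $r\in\Q_d$. Theorem
\ref{exact} states that for $p\neq2$ and $\gamma\notin\Q_d$
$$C_p(\gamma,\theta)=\min\big\{\ind(\theta-\gamma),\ind(\theta+\gamma)\big\}^{\alpha}.$$

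Several ideas come from earlier work. Finding other tori asymptotically
inside an irrational one is the method of \cite{R}. Signs on the sum of two
lacunary sequences are the device behind Pisier's bounded multiplier that is
not completely bounded \cite[Proposition 8.1.3]{P}, see also \cite{H}. Our use
of Bohr sets is inspired by the characterization of countable subgroups of
$\bT$ in \cite{BDS}. The constant $\Lambda_\infty^2$ below is akin to the
commutation index of quantum information theory, see \cite{BDH}. The
distortion between $L_p(M_n)$ and $L_p((\bZ/n\bZ)^2)$, which is related to the
last case of Theorem \ref{exact}, is computed in \cite[Proposition 8.7]{Z}.

Section 2 contains the transference tools. In Section 3 we build multipliers
whose norm peaks at a given parameter and is small on a given compact set, and
we glue them to get the main theorem. Section 4, which relies on Section 3
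only in its corollary, compares the norms on two tori.

\section{Transference}

The rotations $\rho_z(U^m)=z^mU^m$ are trace preserving automorphisms. Hence
the Fourier transform of a measure $\mu$ on $\bT^d$ satisfies
$\|\hat\mu\|_{p,\theta}\leq\|\mu\|$ for all $p$ and $\theta$.

For $t\in\bR$, let $[t]\in\Theta_2$ be the matrix with upper entry $t$. If $t$
is rational with denominator $q$, the relation of $\bT^2_{[t]}$ is satisfied by
clock and shift matrices $w_1,w_2\in M_q$. Their monomials $w^m$ depend only on
$m$ modulo $q$ and form an orthonormal basis of $L_2(M_q)$. Matrix algebras
carry their normalized trace unless otherwise stated. After a change of basis
of $\bZ^d$, any $r\in\Q_d$ is a direct sum of such blocks and of a zero matrix.
Thus $\ind(r)=N^2$, where $N$ is the product of the denominators, and the
relations of $\bT^d_r$ are satisfied by unitaries $w_i\in M_N$. The algebra
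$L_\infty(\bT^d_r)$ is homogeneous of type ${\rm I}_N$, so it contains a unital
copy of $M_N$. There is also a trace preserving embedding
\begin{equation}\label{fib}
L_\infty(\bT^d_r)\subset L_\infty(\bT^d;M_N),\qquad U^m\mapsto z^mw^m.
\end{equation}
Recall that $\|y\|_2\leq\|y\|_p\leq N^\alpha\|y\|_2$ on $M_N$ when $p\geq2$.

\begin{prop}\label{rat}
For $1\leq p\leq\infty$, $\gamma\in\Theta_d$ and $r\in\Q_d$, we have
$\|\phi\|_{p,\pm\gamma+r}\leq\ind(r)^\alpha\|\phi\|_{p,\gamma}$.
\end{prop}

\begin{proof}
The tori with parameters $\gamma$ and $-\gamma$ are anti-isomorphic by a map
that fixes the generators, so $\|\phi\|_{p,-\gamma}=\|\phi\|_{p,\gamma}$. As in
\cite[Proposition 2.1]{R}, $U^m\mapsto U^m\tens w^m$ embeds
$L_p(\bT^d_{\gamma+r})$ in $L_p(L_\infty(\bT^d_\gamma)\tens M_N)$ and turns
$M_\phi$ into $M_\phi\tens Id$. We may assume $p\geq2$. With the usual trace on
$M_N$, interpolation between $p=2$ and $p=\infty$ gives
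$$\Big(\sum\|x_{ij}\|_p^p\Big)^{1/p}\leq\|(x_{ij})\|_p\leq
N^{1-2/p}\Big(\sum\|x_{ij}\|_p^p\Big)^{1/p}.$$
Hence $\|M_\phi\tens Id\|\leq N^{2\alpha}\|\phi\|_{p,\gamma}$.
\end{proof}

The condition $\theta\notin\gamma\bQ$ in the statement of
\cite[Corollary 3.12]{R} must therefore be read modulo $\bQ$, as we did above.

If $x$ is a polynomial with fixed coefficients, its $*$-moments are continuous
in $\theta$ and $\|x\|_\infty$ stays bounded. So $\|x\|_p$ is continuous in
$\theta$ for $p<\infty$. We need a variant of this remark. Let
$\theta'\in\Theta_n$. A sequence of homomorphisms $j_\nu:\bZ^n\to\bZ^d$
\emph{approximates $\theta'$ in $\theta$} if each $m\neq0$ lies outside
$\ker j_\nu$ for large $\nu$, and
$\theta(j_\nu\be_i,j_\nu\be_k)\to\theta'_{ik}$ modulo 1 for all $i,k$. Let
$J_\nu(U^m)=(U^{j_\nu\be_1})^{m_1}\cdots(U^{j_\nu\be_n})^{m_n}$, a unimodular
multiple of $U^{j_\nu m}$. The $*$-moments of $J_\nu x$ converge to those of
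$x$. Hence, for $p<\infty$ and finite $S\subset\bZ^n$,
\begin{equation}\label{conv}
\|J_\nu x\|_{L_p(\bT^d_\theta)}\to\|x\|_{L_p(\bT^n_{\theta'})}
\quad\textrm{uniformly on bounded subsets of }\P_S.
\end{equation}

A \emph{Bohr neighborhood} is a set containing
$\{m\in\bZ^d\,;\,|m\cdot\xi|_\bT<\eps\textrm{ for all }\xi\in\Xi\}$ for some
$\eps>0$ and some finite $\Xi\subset\bR^d$. The subgroups $q\bZ^d$ are examples.

\begin{lemma}\label{weyl}
Let $\B$ be a Bohr neighborhood.
\begin{enumerate}[(i)]
\item Let $\omega_1,\dots,\omega_s\in\Theta_d$ be linearly independent over
$\bQ$ modulo $\Q_d$, let $\beta_1,\dots,\beta_s\in\Theta_n$ and
$a_1,\dots,a_n\in\bZ^d$. Some sequence $(j_\nu)$ with $j_\nu\be_i\in a_i+\B$
approximates $\beta_r$ in $\omega_r$ for all $r$.
\item Let $\F\subset\Theta_d$ be finite, $\ell:\Theta_d/\Q_d\to\bQ$ be
$\bQ$-linear and $\beta\in\Theta_n$. Some sequence $(j_\nu)$ with
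$j_\nu\be_i\in\B$ approximates $\ell(\omega)\beta$ in $\omega$ for all
$\omega\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $v_i=a_i+u_i$, where $u=(u_1,\dots,u_n)$ runs over large cubes of
$\bZ^{dn}$. A nontrivial integer combination of the $\omega_r(v_i,v_k)$,
$i<k$, is a polynomial in $u$ with an irrational coefficient of degree 2. This
remains true after adding a linear form. By Weyl's equidistribution theorem,
the family $(\omega_r(v_i,v_k))_{r,\,i<k}$ is equidistributed modulo 1,
independently of the linear phases that define $\B$. So the $u\in\B^n$ for
which it is close to a prescribed value have positive lower density. Each
nontrivial relation $\sum m_iv_i=0$ holds only on a set of density zero. We
can thus choose $j_\nu\be_i=v_i$.

(ii) Take a basis $(\omega_r)$ of the subgroup of $\Theta_d/\Q_d$ generated by
$\F$. Each $\omega\in\F$ is an integer combination of the $\omega_r$ plus a
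rational matrix. Let $q$ be a common denominator of these matrices, and apply
(i) with $\beta_r=\ell(\omega_r)\beta$, $a_i=0$ and $\B\cap q\bZ^d$.
\end{proof}

\begin{lemma}\label{transf}
Let $1\leq p<\infty$. If $(j_\nu)$ approximates both $\gamma'$ in $\gamma$ and
$\theta'$ in $\theta$, then $C_p(\gamma',\theta')\leq C_p(\gamma,\theta)$.
\end{lemma}

\begin{proof}
Let $\psi\in\M_p(\gamma')$ and let $F(m)=\prod_i(1-|m_i|/k)^+$ be a Fej\'er
symbol on $\bZ^n$. For large $\nu$, $j_\nu$ is injective on the support of $F$.
Let $F_\nu$ and $\phi_\nu$ be the symbols $F$ and $F\psi$ carried to $\bZ^d$ by
$j_\nu$ and extended by zero. Then $F_\nu$ is the Fourier transform of a product
of Fej\'er kernels, which is a probability density. Since
$M_{\phi_\nu}=J_\nu M_\psi J_\nu^{-1}M_{F_\nu}$, \eqref{conv} gives
$\limsup\|\phi_\nu\|_{p,\gamma}\leq\|\psi\|_{p,\gamma'}$. For a polynomial $x$
on $\bT^n_{\theta'}$ and large $\nu$, $M_{\phi_\nu}J_\nu x=J_\nu M_{F\psi}x$. So
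$\|M_{F\psi}x\|_p\leq C_p(\gamma,\theta)\|\psi\|_{p,\gamma'}\|x\|_p$, and we let
$k\to\infty$.
\end{proof}

\section{Bounded multipliers on $L_p$, $1<p<\infty$}

By duality we work with $2<p<\infty$. The notation $\lesssim$ allows constants
that depend only on $p$ and $d$.

\subsection{$\Lambda(p)$-constants}

For a finite $S\subset\bZ^d$ and $2\leq q\leq\infty$, let $\Lambda_q(S,\theta)$
be the supremum of $\|x\|_q/\|x\|_2$ over nonzero $x\in\P_S$ on $\bT^d_\theta$.
It is invariant under translations of $S$, and continuous in $\theta$ for
$q<\infty$. If $\phi$ is supported in $S$, then $M_\phi:L_2\to L_q$ has norm at
most $\|\phi\|_\infty\Lambda_q(S,\theta)$. The H\"older and Cauchy--Schwarz
inequalities give
\begin{equation}\label{triv}
\Lambda_q(S,\theta)\leq\Lambda_\infty(S,\theta)^{1-\frac2q}\leq|S|^{\frac12-\frac1q},
\qquad \Lambda_q(S+E,\theta)\leq|S|^{\frac12}\Lambda_q(E,\theta).
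\end{equation}
A sum of sets is \emph{direct} if each of its points has only one
decomposition. A family of finite sets $S_i$ is \emph{lacunary} if there are a
coordinate $k$ and distinct integers $n_i\geq0$ with $2^{n_i}\leq m_k<2^{n_i+1}$
for $m\in S_i$.

\begin{lemma}\label{lac}
Let $2\leq q<\infty$. If $(S_i)$ is lacunary and $x_i\in\P_{S_i}$, then
$\|\sum x_i\|_q\leq c_q(\sum\|x_i\|_q^2)^{1/2}$, where $c_q$ depends only on $q$.
\end{lemma}

\begin{proof}
Rotating $U_k$ embeds $X=L_q(\bT^d_\theta)$ isometrically in $L_q(\bT;X)$. The
space $X$ is UMD and has type 2, with constants depending only on $q$
\cite{PX}. By Bourgain's theorem \cite{Bo}, the dyadic Fourier decomposition of
$L_q(\bT;X)$ is unconditional. We insert random signs and use type 2.
\end{proof}

\begin{lemma}\label{prod}
Let $S,E$ be finite. Assume either that $S\subset[-n,n]^d$ and distinct points of
$E$ are at $\ell_\infty$-distance at least $4n$, or that $S$ lies in a subgroup
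modulo which the points of $E$ are distinct. Then, for $2\leq q<\infty$,
$$\Lambda_q(S+E,\theta)\leq3^d|E|^{\frac12-\frac1q}\Lambda_q(S,\theta).$$
\end{lemma}

\begin{proof}
Let $\Psi$ be a product of de la Vall\'ee Poussin symbols in the first case, and
the indicator of the subgroup in the second. Then $\Psi=1$ on $S$,
$\|\Psi\|_{\infty,\theta}\leq3^d$, and the translates of its support by $E$ are
disjoint. The map $(x_m)_{m\in E}\mapsto\sum U^mM_\Psi x_m$ has norm at most
$3^d$ from $\ell_1(L_\infty)$ to $L_\infty$ and from $\ell_2(L_2)$ to $L_2$, hence
from $\ell_{q'}(L_q)$ to $L_q$. For $x_m\in\P_S$, it remains to note that
$(\sum\|x_m\|_q^{q'})^{1/q'}\leq|E|^{\frac12-\frac1q}\Lambda_q(S,\theta)
(\sum\|x_m\|_2^2)^{1/2}$.
\end{proof}

The next lemma goes in the opposite direction. It matters that $\eps$ does not
depend on the size of $E$.

\begin{lemma}\label{comm}
Let $x$ be a polynomial on $\bT^d_\theta$. There is $\eps>0$ such that, if $E$ is
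finite, nonempty and $|\theta(\be_i,m)|_\bT\leq\eps$ for all $i$ and $m\in E$,
then some $y\in\P_E$ satisfies $\|y\|_2=1$ and
$\|xy\|_p\geq\frac12\|x\|_p\Lambda_p(E,\theta)$.
\end{lemma}

\begin{proof}
For a cube $A\subset\bZ^d$, let $x_A\in B(\ell_2(A))$ be the compression to
$\P_A$ of the left multiplication by $x$. We have
$\|x_A\|_\infty\leq\|x\|_\infty$, and the $*$-moments of $x_A$ tend to those of
$x$ as $A$ grows. Fix $A$ with $\|x_A\|_p\geq\frac34\|x\|_p$.

Take $y\in\P_E$ with $\|y\|_2=1$ and $\|y\|_p=\Lambda_p(E,\theta)$, and put
$X(z)=\rho_z(x)y$. The Toeplitz compression
$\Pi:L_\infty(\bT^d)\to B(\ell_2(A))$ is unital, completely positive and trace
preserving, so $\Pi\tens Id$ is contractive on $L_p$. With the unitary
$D=\sum_{m\in A}e_{m,m}\tens U^m$, a computation on monomials gives
$$D^*\,(\Pi\tens Id)(X)\,D=(x_A\tens1)\sum_{m\in A}e_{m,m}\tens(U^m)^*yU^m.$$
For $m\in A$, the element $(U^m)^*yU^m-y$ of $\P_E$ has $L_2$-norm at most
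$C_A\eps$. Therefore
$$\Big(\int_{\bT^d}\|x\rho_z^{-1}(y)\|_p^p\,dz\Big)^{1/p}=\|X\|_p\geq
\big(\|x_A\|_p-C_A\eps\|x\|_\infty\big)\Lambda_p(E,\theta).$$
For small $\eps$, one of the $\rho_z^{-1}(y)$ has the required property.
\end{proof}

\subsection{Finitely many parameters}

Intervals are now intervals of integers. Let $\kappa(L)$ be the usual
$\Lambda(p)$-constant of $[0,L)\subset\bZ$. We have $\kappa(1)=1$ and
$L^\alpha\lesssim\kappa(L)\leq L^\alpha$, by testing on the Dirichlet kernel. By
Minkowski's inequality, commutative $\Lambda(p)$-constants are multiplicative
over products of sets. If $t_1,\dots,t_k$ are rational with denominators $q_i$,
then
\begin{equation}\label{box}
\Lambda_p\Big(\prod_i[0,L_i)^2,\bigoplus_i[t_i]\Big)\leq
\prod_iq_i^\alpha\,\kappa(\lceil L_i/q_i\rceil)^2.
\end{equation}
Indeed, in \eqref{fib} we can write $x(z)=\sum_mx_m(z)w^m$, where $m$ runs over
the residue classes. Each $x_m$ is a scalar polynomial whose spectrum lies in a
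product of arithmetic progressions of lengths $\lceil L_i/q_i\rceil$. Then
$\|x(z)\|_p\leq\prod q_i^\alpha\,(\sum|x_m(z)|^2)^{1/2}$, and Minkowski's
inequality gives \eqref{box}.

\begin{lemma}\label{rank}
For $0<\eta<1$ there is $\lambda\geq1$ such that, for all large $n$ and
$L=\lceil\sqrt{\lambda n}\,\rceil$, we have
$\Lambda_p([0,L)^2,[1/n])\geq(1-\eta)n^\alpha$.
\end{lemma}

\begin{proof}
Let $D(z)=\sum_{0\leq j<L}z^j$, $G=|D|^2$ and $x=D(U_1)D(U_2)$. Then
$$\|x\|_4^4=\tau\big(G(U_1)G(U_2)G(U_1)G(U_2)\big)=
\sum_{|j|,|l|<L}(L-|j|)^2(L-|l|)^2e(jl/n).$$
This is a Riemann sum. With $h(s)=((1-|s|)^+)^2$,
$$\lim_{n\to\infty}\frac{\|x\|_4^4}{nL^4}=\lambda\iint h(s)h(t)e(\lambda st)\,ds\,dt
=\int h(u/\lambda)\hat h(u)\,du.$$
As $\hat h$ is integrable, the last integral tends to 1 when $\lambda\to\infty$.
So we can arrange that $\|x\|_4^4\geq(1-\eta)^2nL^4$ and $L\leq n$. In
\eqref{fib} we then have $\|x(z)\|_2=L$ for every $z$, whence
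$\int\|x(z)\|_\infty^2dz\geq(1-\eta)^2nL^2$. Since
$\|x(z)\|_p\geq n^{-1/p}\|x(z)\|_\infty$, we get $\|x\|_p\geq(1-\eta)n^\alpha L$.
\end{proof}

\begin{prop}\label{fin}
For $R\geq1$ there is $C_R\geq1$, depending only on $R$ and $p$, with the
following property. Let $\theta\notin\Q_d$, let $\F\subset\Theta_d$ be a finite
set disjoint from $\Q_d$ and from $\pm\theta+\Q_d$, and let $\B$ be a Bohr
neighborhood. Then some finite nonempty $S\subset\B$ satisfies
$$|S|^\alpha\leq C_R\Lambda_p(S,\theta)\qquad\textrm{and}\qquad
R\,\Lambda_p(S,\gamma)\leq\Lambda_p(S,\theta)\quad\textrm{for }\gamma\in\F.$$
\end{prop}

\begin{proof}
Fix $\eta>0$ with $(1-\eta)(1+\eta)^{-4}\geq2^{-\alpha/2}$ and $k$ with
$2^{k\alpha/2}\geq2R$. Avoiding finitely many hyperplanes, we find a
$\bQ$-linear form $\ell$ on $\Theta_d/\Q_d$ with $\ell(\theta)=1$ and
$\ell(\gamma)\notin\{0,1,-1\}$ for $\gamma\in\F$. Write
$\ell(\gamma)=a_\gamma/c_\gamma$ in lowest terms, so that
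$|a_\gamma|c_\gamma\geq2$.

Take $n$ a large multiple of all the $a_\gamma$, and $L$ as in Lemma \ref{rank},
so that $L\leq n/|a_\gamma|$. Take a large $M$ for which $\kappa(M)/M^\alpha$ is
close to $\limsup_{m}\kappa(m)/m^\alpha$. Then
$$\kappa(\lceil M/c_\gamma\rceil)\leq(1+\eta)c_\gamma^{-\alpha}\kappa(M)
\qquad\textrm{for }\gamma\in\F.$$
In dimension $6k$, consider
$$\beta=\big([1/n]\oplus[1]\oplus[1]\big)^{\oplus k},\qquad
S'=\big([0,L)^2\times[0,M)^4\big)^k.$$
Tensor products of polynomials and Lemma \ref{rank} give
$$\Lambda_p(S',\beta)\geq\big((1-\eta)n^\alpha\kappa(M)^4\big)^k.$$
The entries of $\ell(\gamma)\beta$ have denominators $c_\gamma n/|a_\gamma|$ and
$c_\gamma$. By \eqref{box},
$$\Lambda_p(S',\ell(\gamma)\beta)\leq
\Big(\Big(\frac{c_\gamma n}{|a_\gamma|}\Big)^\alpha c_\gamma^{2\alpha}\,
\kappa(\lceil M/c_\gamma\rceil)^4\Big)^k\leq
\Big(\frac{(1+\eta)^4n^\alpha\kappa(M)^4}{(|a_\gamma|c_\gamma)^\alpha}\Big)^k.$$
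Hence $2R\,\Lambda_p(S',\ell(\gamma)\beta)\leq\Lambda_p(S',\beta)$. Also
$|S'|\leq(4\lambda nM^4)^k$, so $|S'|^\alpha\leq C^k\Lambda_p(S',\beta)$, where $C$
depends only on $p$. Now apply Lemma \ref{weyl}(ii) to $\F\cup\{\theta\}$, with a
Bohr neighborhood so small that $j_\nu S'\subset\B$. By \eqref{conv},
$S=j_\nu S'$ works for large $\nu$, with $C_R=2C^k$.
\end{proof}

\subsection{Bohr sets}

To pass from finite to compact sets of parameters, we look for sets of
frequencies that almost commute for $\theta$, and for few other parameters. For a
finite nonempty $X\subset\bZ$, let $\chi_X(u)=\bE_{k\in X}\,e(ku)$, where $\bE$ is
the uniform average. Put
$$\Delta_{X,Y}(t)=\bE_{l,l'\in Y}|\chi_X((l-l')t)|^2
=\bE_{k,k'\in X}|\chi_Y((k-k')t)|^2.$$

\begin{lemma}\label{two}
We have $\Lambda_\infty(X\times Y,[t])^2\leq|X|\,|Y|\,\Delta_{X,Y}(t)^{1/4}$.
\end{lemma}

\begin{proof}
The left hand side is the supremum of $\sum_{k,l}|\langle U_1^kU_2^lf,g\rangle|^2$
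over unit vectors $f,g$ of $L_2(\bT^2_{[t]})=L_2(\bT;\ell_2)$. There $U_1$ is the
multiplication by $e(s)$, and $|U_2^lf|(s)=|f|(s-lt)$. With $f_l=U_2^lf$,
\begin{align*}
\bE_{k\in X}|\langle U_1^kf_l,g\rangle|^2
&\leq\iint|\chi_X(s-s')|\,|f_l(s)||g(s)||f_l(s')||g(s')|\,ds\,ds'\\
&\leq\iint|\chi_X(s-s')|\,|f_l(s)|^2|g(s')|^2\,ds\,ds',
\end{align*}
because $|\chi_X|$ is even. The average over $l\in Y$ is at most
$\sup_u\bE_l|\chi_X(u+lt)|$. Finally
$$\big(\bE_l|\chi_X(u+lt)|\big)^2\leq\bE_l|\chi_X(u+lt)|^2\leq
\bE_{k,k'}|\chi_Y((k-k')t)|\leq\Delta_{X,Y}(t)^{1/2}.\qedhere$$
\end{proof}

Call $\theta$ \emph{reduced} if the subgroup of $\bR$ generated by its entries
contains no nonzero rational number. Projecting the entries on a $\bQ$-linear
complement of $\bQ$ in $\bR$, we see that every matrix is congruent modulo $\Q_d$
to a reduced one. We write $|\gamma|=\max|\gamma_{ij}|$.

\begin{prop}\label{bohr}
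For $0<\delta<1$ there is an integer $Q\geq1$, depending only on $\delta$, with
the following property. Let $\theta\neq0$ be reduced and $1\leq a\leq d$. There is
a closed discrete set $\F\subset\Theta_d$, whose rational elements have entries in
$Q^{-1}\bZ$, such that for every $\eps>0$ some finite nonempty $E\subset\bZ^d$
satisfies:
\begin{enumerate}[(i)]
\item $|\theta(\be_i,m)|_\bT\leq\eps$ for all $i$ and $m\in E$, and distinct points
of $E$ are at $\ell_\infty$-distance at least $1/\eps$;
\item $\Lambda_p(E,\theta)\gtrsim|E|^\alpha$;
\item if $\Lambda_\infty(E,\gamma)^2>\delta|E|$, there is $\gamma_0\in\F$ with
$|\gamma-\gamma_0|\leq\eps$ and $|(\gamma-\gamma_0)(\be_a,m)|\leq\eps$ for all
$m\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi=(\xi_1,\dots,\xi_s)$ be a basis of the group generated by the entries of
$\theta$. Then $1\leq s\leq d^2$, and $1,\xi_1,\dots,\xi_s$ are rationally
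independent. Let $\Gamma\simeq\bZ^s$ be the image of this group in $\bT$, and put
$$X(\rho,L)=\{k\in[0,L)\,;\,|k\xi_j|_\bT\leq\rho\textrm{ for all }j\}.$$
For $0<\rho\leq1/2$, equidistribution gives $|X(\rho,L)|\sim(2\rho)^sL$ as
$L\to\infty$. There is $C_\theta\geq1$ with $|k\theta_{ij}|_\bT\leq C_\theta\rho$
for $k\in X(\rho,L)$.

Fix a sequence $i_1,\dots,i_n$ in $\{1,\dots,d\}$, of length depending only on $d$,
such that $i_r\neq i_{r+1}$, every pair of distinct indices occurs as some
$\{i_r,i_{r+1}\}$, and the last occurrence of each $j\neq a$ is followed by $a$.
Put $c_1=(100n^2C_\theta)^{-1}$ and $\delta_1=\delta^4/8$. Choose an integer
$H>1/\delta_1$, and $A$ with $(2\pi c_1\delta_1A/H)^{-2}\leq\delta_1$. The set
$$F_0=\{t\in\bT\,;\,ct=g\cdot\xi\textrm{ for some integer }1\leq c\leq H
\textrm{ and }g\in\bZ^s,\ \|g\|_\infty\leq A\}$$
is finite and symmetric. As $\Gamma$ is torsion free, the rational elements of
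$F_0$ have order at most $H$. We take $Q=H!$, and $\F$ is the set of matrices whose
entries lie in $F_0$ modulo 1.

\smallskip
\emph{Step 1.} We claim that for $0<\rho\leq1/4$, for all large $L$, for all
$\eta>0$ and for all large $M$, the sets $Y=X(\rho,L)$ and $X=X(c_1/L,M)$ satisfy
\begin{equation}\label{claim}
\Delta_{X,Y}(t)\leq\delta^4\qquad\textrm{whenever }{\rm dist}(t,F_0)\geq\eta.
\end{equation}
Let $l,l'$ be independent and uniform in $Y$. If $L$ is large, then
\begin{equation}\label{prob}
\bP(|l-l'|\leq\delta_1L)\leq3\delta_1,\qquad
\bP(c\textrm{ divides }l-l')\leq\delta_1\quad\textrm{for all }c>H.
\end{equation}
The first bound follows from the equidistribution of $(l\xi,l/L)$, $0\leq l<L$. The
second probability is at most $(L/c+1)/|Y|$, which settles all $c$ beyond some
$c_0(\rho,\delta)$. For the finitely many remaining $c$ it tends to $1/c$, because
$(l\xi,l)$ is equidistributed in $\bT^s\times\bZ/c\bZ$.

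Fix such an $L$ and put $\rho'=c_1/L$. Define $h:\bT\to[0,1]$ by $h=0$ outside
$\Gamma$ and
$$h(g\cdot\xi)=\prod_j\Big(\frac{\sin2\pi\rho'g_j}{2\pi\rho'g_j}\Big)^2.$$
If $u_M\to u$ as $M\to\infty$, then $\limsup|\chi_X(u_M)|^2\leq h(u)$. To see this,
approximate the indicator of $[-\rho',\rho']^s$ in $L_1(\bT^s)$ by a trigonometric
polynomial $P$. By equidistribution, the error made in
$\frac1M\sum_{k\in X}e(ku_M)$ is asymptotically at most the $L_1$-error. The main
term is
$$\sum_g\hat P(g)\,\frac1M\sum_{0\leq k<M}e\big(k(g\cdot\xi+u_M)\big).$$
The inner averages are bounded by 1, and they tend to 0 except for the only
possible $g$ with $g\cdot\xi+u=0$. This proves the assertion.

By compactness, \eqref{claim} follows once we know that
$\bE\,h((l-l')t)\leq4\delta_1$ for $t\notin F_0$. Let $c$ be the order of $t$ in
$\bT/\Gamma$. If $c>H$ or $c=\infty$, the expectation is at most $\delta_1$ by
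\eqref{prob}. Otherwise $ct=g\cdot\xi$ with $\|g\|_\infty>A$. If $|l-l'|>\delta_1L$,
then $h((l-l')t)$ either vanishes or is at most
$(2\pi\rho'A|l-l'|/c)^{-2}\leq\delta_1$. Using \eqref{prob} again, we get the claim.

\smallskip
\emph{Step 2.} Choose a small $\rho_1\leq1/4$, then $L_1<L_2<\dots<L_n$
successively. Put $\rho_{r+1}=c_1/L_r$, $X_r=X(\rho_r,L_r)$ and
$$E=X_1\be_{i_1}+\dots+X_n\be_{i_n}.$$
We take the $L_r$ so large that the following conditions hold:
\begin{itemize}
\item $\rho_{r+1}\leq\rho_1$ and $|X_r+X_r|\leq2^{s+2}|X_r|$;
\item for $r\geq2$, every integer $k\neq0$ with $|k\xi_1|_\bT\leq2\rho_{r+1}$
satisfies $|k|>nL_{r-1}$;
\item \eqref{claim} holds for $Y=X_r$, $X=X_{r+1}$ and $\eta=\eps/(n^2L_r)$.
\end{itemize}
The sum defining $E$ is direct. Indeed, suppose that two decompositions of a point
differ for the last time at index $r$, by $k\neq0$. Since $i_{r-1}\neq i_r$, we get
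$r\geq3$ and $|k|\leq nL_{r-2}$, against the second condition. Every coordinate $k$
of a point of $E-E\supset E$ satisfies $|k\xi_j|_\bT\leq2n\rho_1$, so (i) holds if
$\rho_1$ is small enough.

For (ii), let $y=D_1(U_{i_1})\cdots D_n(U_{i_n})$ with $D_r(z)=\sum_{k\in X_r}z^k$.
Then $\|y\|_2^2=|E|$ and $\|y\|_\infty\leq|E|$. Expand $\tau(y^*yy^*y)$ as a sum of
traces of words with $4n$ factors. Each nonzero trace is $e(u)$, where $u$ is a sum
of at most $16n^2$ terms $\pm kk'\theta_{i_ri_{r'}}$ with $k\in X_r$, $k'\in X_{r'}$
and $r<r'$. Each such term is within $L_rC_\theta\rho_{r'}\leq(100n^2)^{-1}$ of
$\bZ$, so ${\rm Re}\,e(u)\geq1/2$. By Cauchy--Schwarz, the number of nonzero traces
is at least $\prod_r|X_r|^4/|X_r+X_r|$. Thus $\|y\|_4^4\gtrsim|E|^3$. H\"older's
inequality, with the bound on $\|y\|_\infty$ if $p\leq4$ and the value of $\|y\|_2$
if $p\geq4$, gives $\|y\|_p\gtrsim|E|^{1-1/p}$. This is (ii).

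Assume now that $\Lambda_\infty(E,\gamma)^2>\delta|E|$. By \eqref{triv} and Lemma
\ref{two}, we have $\Delta_{X_{r+1},X_r}(\gamma_{i_ri_{r+1}})>\delta^4$ for all
$r<n$. So $\gamma_{i_ri_{r+1}}$ is within $\eps/(n^2L_r)$ of $F_0$ modulo 1. For each
pair of indices, use the last $r$ at which it occurs to define the corresponding
entries of $\gamma_0\in\F$. If $r$ is the last occurrence of $j\neq a$, then
$|(\gamma-\gamma_0)_{aj}|\leq\eps/(n^2L_r)$, while $|m_j|\leq nL_r$ for $m\in E$.
Summing over $j$ gives (iii).
\end{proof}

\subsection{An almost central variable}

Bounds through $L_2$ will not suffice near rational parameters. There we use an
extra variable, on which the multiplier is a smoothing of the identity. Fix
$v\in\bZ^d\setminus\{0\}$ and an integer $N\geq1$. Put
$$W=U^v,\qquad I=\{bv\,;\,|b|<N\},\qquad \Phi(b)=1-|b|/N.$$
If $\Sigma$ is finite, the sum $\Sigma+I$ is direct and $w$ is a symbol supported in
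$\Sigma$, define
$$\tilde w(m+bv)=w(m)\Phi(b)^2\qquad(m\in\Sigma,\ |b|<N),$$
and $\tilde w=0$ elsewhere.

\begin{lemma}\label{cent}
Let $2\leq q<\infty$. If $|\gamma(v,m)|_\bT\leq N^{-2}$ for all $m\in\Sigma$, then
$$\|\tilde w\|_{q,\gamma}\leq(N^{1/q}+4\pi)\,\|M_w:L_2(\bT^d_\gamma)\to L_q(\bT^d_\gamma)\|.$$
\end{lemma}

\begin{proof}
We may assume that $\|M_w:L_2\to L_q\|\leq1$. For $t\in\bT$, put
$k_t=N^{-1/2}\sum_{0\leq b<N}e(-bt)W^b$. Let $x$ be a polynomial and $x_{m,b}$ its
coefficient on $U^mW^b$. Define
$$y_t=\sum_{m\in\Sigma}\tau\big((U^mk_t)^*xk_t\big)U^m
=\sum_{m\in\Sigma,\,|b|<N}\Phi(b)e(bt)\,x_{m,b}\,U^m.$$
The vectors $U^mk_t$, $m\in\Sigma$, are orthonormal, so
$\|y_t\|_2^2\leq\tau(x^*x\,k_tk_t^*)$. Since $\tau(\,\cdot\,k_tk_t^*)$ is a state and
$\int k_tk_t^*dt=1$, Jensen's inequality gives $\int\|y_t\|_2^qdt\leq\|x\|_q^q$.

The map $(z_t)\mapsto\int k_t^*z_tk_t\,dt$ from $L_q(\bT;L_q)$ to $L_q$ has norm at
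most 1 for $q=\infty$ and at most $N$ for $q=1$, hence at most $N^{1/q}$ in general.
So $Tx=\int k_t^*(M_wy_t)k_t\,dt$ satisfies $\|Tx\|_q\leq N^{1/q}\|x\|_q$. Moving
$U^m$ to the left and integrating, we find
$$Tx=\sum_{m,b}w(m)\Phi(b)\Phi_m(b)\,x_{m,b}\,U^mW^b,\qquad
\Phi_m(b)=\frac1N\sum_{b',\,b'+b\,\in[0,N)}e(-b'\gamma(v,m)).$$
By assumption $|\Phi_m(b)-\Phi(b)|\leq2\pi/N$. Thus
$M_{\tilde w}x-Tx=\sum_{|b|<N}(M_wu_b)W^b$ with $\|u_b\|_2\leq\frac{2\pi}N\|x\|_2$,
and this sum has $L_q$-norm at most $4\pi\|x\|_q$.
\end{proof}

\subsection{Applications to multipliers}

We now assemble the peaks. In order to glue them, we need $N$ and $v$ to be
independent of $\theta$.

\begin{prop}\label{peak}
Let $R\geq1$ and $1\leq a\leq d$, and let $C_R$ be as in Proposition \ref{fin}. There
are $N\geq(RC_R)^{2/\alpha}$ and $v\in\bZ\be_a\setminus\{0\}$ with the following
property. Let $\theta$ be reduced with $\theta\be_a\neq0$, and let $K\subset\Theta_d$
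be compact and disjoint from $\pm\theta+\Q_d$. Then there are a finite set $\Sigma$
with $\Sigma+I$ direct, a symbol $w$ supported in $\Sigma$ and a number $D\geq1$ such
that:
\begin{enumerate}[(a)]
\item on $\bT^d_\theta$, $\|M_{\tilde w}x\|_p\gtrsim\|x\|_p$ for some nonzero
$x\in\P_{\Sigma+I}$;
\item $\|w\|_\infty\leq C_R(ND)^{-\alpha}$, and
$\Lambda_q(\Sigma,\gamma)\leq3^dc_q^2D^{\frac12-\frac1q}$ for all $\gamma\in\Theta_d$
and $2\leq q<\infty$;
\item for each $\gamma\in K$, either
$\|w\|_\infty\Lambda_p(\Sigma+I,\gamma)\lesssim1/R$, or
$|\gamma(v,m)|_\bT\leq N^{-2}$ for all $m\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $N\geq(RC_R)^{2/\alpha}$, then $\delta$ with
$(2N^2\delta)^\alpha C_R\leq1/R$. Take $Q$ from Proposition \ref{bohr} and put
$v=Q\be_a$. Given $\theta$ and $K$, let $\F$ be the set provided by that proposition.
Put
$$f(z)=\sum_{0\leq b<N}z^b,\qquad g(z)=\sum_{0\leq b<N}\Phi(b)^2z^b.$$
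As $|g|\gtrsim N$ on an arc of length $1/(3N)$, we have
$\|g(W)\|_p\gtrsim N^{1-1/p}$. We make three successive choices.

First, apply Proposition \ref{fin} to the finite set $(\F\cap K)\setminus\Q_d$. Use a
Bohr neighborhood that is contained in $2NQ\bZ^d$ and small enough for Lemma
\ref{comm} to apply to $g(W)$. We get a set $S$, and $x_0\in\P_S$ with $\|x_0\|_2=1$
and $\|g(W)x_0\|_p\gtrsim N^{1-1/p}\Lambda_p(S,\theta)$. The points of $I$ are
distinct modulo $2NQ\bZ^d$.

Next, some entry $\theta_{aa'}$ is irrational. So the integers $n$ for which
$\theta(v,n\be_{a'})$ falls in a given arc have bounded gaps. We can therefore pick
$k_1,\dots,k_N$ and then $k'_1,\dots,k'_N$ in $\bZ\be_{a'}$ such that the families
$$\big(k_i+S+I\big)_i\qquad\textrm{and}\qquad\big(k'_j+\{k_1,\dots,k_N\}+S+I\big)_j$$
are lacunary, while $\theta(v,k_i)$ and $\theta(v,k'_i)$ are as close as we wish to
$i/N$ modulo 1. Since $\sum_{i=1}^N|f(e(t+i/N))|^2=N^2$, we can ensure that
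\begin{equation}\label{flat}
\sum_i|f(e(t\pm\theta(v,k_i)))|^2\leq2N^2\qquad\textrm{for all }t,
\end{equation}
and the same for the $k'_j$. Let $S_1=\{k_i\}+S+\{k'_j\}$. By Lemma \ref{lac}, used
twice, we have for all $\gamma$
\begin{equation}\label{chaos}
\Lambda_q(S_1,\gamma)\leq c_q^2\Lambda_q(S,\gamma),\qquad
\Lambda_q(S_1+I,\gamma)\leq c_q^2\Lambda_q(S+I,\gamma).
\end{equation}

Finally, take $E$ from Proposition \ref{bohr}, with $\eps$ so small that:
\begin{itemize}
\item Lemma \ref{comm} applies to $g(W)x_0$ and $E$, and Lemma \ref{prod} applies to
$S_1+I$ and $E$;
\item every point of $\F$ within $\eps$ of $K$ belongs to $K$;
\item $\Lambda_p(S,\gamma)\leq2\Lambda_p(S,\theta)/R$ when $\gamma$ is within $\eps$ of
$(\F\cap K)\setminus\Q_d$;
\item $Q\eps(1+\|m\|_1)\leq N^{-2}$ for $m\in S_1$.
\end{itemize}
The sum $\{k_i\}+S+\{k'_j\}+E+I$ is direct. Put
$$\Sigma=S_1+E,\qquad D=|S|\,|E|,\qquad A=N^\alpha\Lambda_p(S,\theta)|E|^\alpha.$$
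Then $A\geq(ND)^\alpha/C_R$. The symbol $w$ will take the values $\pm1/A$ on $\Sigma$.
Property (b) then follows from Lemma \ref{prod}, \eqref{chaos} and \eqref{triv}.

\smallskip
\emph{Proof of (a).} By Lemma \ref{comm} and Proposition \ref{bohr}(ii), there is
$y\in\P_E$ with $\|y\|_2=1$ such that $u=g(W)x_0y$ satisfies
$\|u\|_p\gtrsim N^{1/2}A$. Write $x_0y=\sum_{m\in S+E}c_mU^m$, so that
$\sum|c_m|^2=1$. If $Z'=\sum\sigma'_jU^{k'_j}$ with random signs $\sigma'_j$, then
$\bE\,Z'Z'^*=N$. By convexity,
$\bE\|uZ'\|_p^2=\bE\|uZ'Z'^*u^*\|_{p/2}\geq N\|u\|_p^2$. The same argument works on the
left with $Z=\sum\sigma_iU^{k_i}$. So we can fix signs such that
$$\|ZuZ'\|_p\geq N\|u\|_p\gtrsim N^{3/2}A.$$
Let $T_{imj}=\sigma_i\sigma'_jc_m\,U^{k_i}f(W)U^mU^{k'_j}$. Conjugation by a monomial
rotates $W$, so \eqref{flat} gives
$$\sum T_{imj}T_{imj}^*\leq2N^3,\qquad\sum T_{imj}^*T_{imj}\leq2N^3.$$
The noncommutative Khintchine inequality \cite{LP,PX} bounds
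$\bE\|\sum\eps_{imj}T_{imj}\|_p$ by a constant times the larger of the $L_p$-norms of
the two square functions. Hence there are signs $\eps_{imj}$ such that
$x=\sum\eps_{imj}T_{imj}$ satisfies $\|x\|_p\lesssim N^{3/2}$. Define
$w(k_i+m+k'_j)=\eps_{imj}/A$. Then $M_{\tilde w}x=ZuZ'/A$, and (a) follows.

\smallskip
\emph{Proof of (c).} Let $\gamma\in K$. If $\Lambda_\infty(E,\gamma)^2\leq\delta|E|$,
then \eqref{triv} gives
$$\Lambda_p(\Sigma+I,\gamma)\leq\big(2N^3|S|\,\delta|E|\big)^\alpha\leq
(2N^2\delta)^\alpha C_RA\leq A/R.$$
Otherwise take $\gamma_0$ as in Proposition \ref{bohr}(iii). It lies in $\F\cap K$. If
$\gamma_0\notin\Q_d$, we use the first case of Lemma \ref{prod}, then \eqref{chaos},
then the second case of Lemma \ref{prod}:
$$\Lambda_p(\Sigma+I,\gamma)\lesssim|E|^\alpha\Lambda_p(S+I,\gamma)\lesssim
|E|^\alpha N^\alpha\Lambda_p(S,\gamma)\leq2A/R.$$
If $\gamma_0\in\Q_d$, then $\gamma_0(v,\cdot)$ takes integer values. For $m\in S_1$ and
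$m'\in E$, this gives $|\gamma(v,m+m')|_\bT\leq Q\eps(\|m\|_1+1)\leq N^{-2}$.
\end{proof}

\begin{thm}\label{main}
Let $d\geq2$, $1<p\neq2<\infty$ and $B\subset\Theta_d$. The following are equivalent:
\begin{enumerate}[(i)]
\item there is $\phi:\bZ^d\to\bC$ such that $M_\phi$ is bounded on
$L_p(\bT^d_\theta)$ if and only if $\theta\in B$;
\item $B$ is an $F_\sigma$ set, $B=-B$ and $B+\Q_d=B$.
\end{enumerate}
\end{thm}

\begin{proof}
The function $\theta\mapsto\|\phi\|_{p,\theta}$ is a supremum of continuous functions,
so $B_p(\phi)$ is an $F_\sigma$ set. With Proposition \ref{rat}, this shows that (i)
implies (ii).

Assume (ii) and $p>2$. Write $B$ as the union of an increasing sequence of compact sets
$K_n$. If $\theta\notin B$, then $K_n$ is disjoint from $\pm\theta+\Q_d$.

For $n\geq1$ and $1\leq a\leq d$, apply Proposition \ref{peak} with $R=4^n$ and $K=K_n$
to every reduced $\theta\notin B$ with $\theta\be_a\neq0$. If we halve its constant,
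property (a) persists in a neighborhood of $\theta$. By the Lindel\"of property, there
is a countable family $(\Sigma_i,w_i,D_i)_{i\in J(n,a)}$ such that each of these
$\theta$ satisfies (a) for some $i$. Properties (a), (b) and (c) are unchanged if
$\Sigma_i$ and $w_i$ are translated by a multiple of $\be_a$, because
$\gamma(v,\be_a)=0$. Translating them one after the other, we may assume that the sets
$\Sigma_i+I$ of all the families are pairwise disjoint, and that for each $(n,a)$ they
form a lacunary family. Put $\phi_{n,a}=\sum_{i\in J(n,a)}\tilde w_i$. We claim that
\begin{equation}\label{glue}
\sup_{\gamma\in\Theta_d}\|\phi_{n,a}\|_{p,\gamma}<\infty,\qquad
\sup_{\gamma\in K_n}\|\phi_{n,a}\|_{p,\gamma}\lesssim4^{-n}.
\end{equation}

A polynomial meets only finitely many of the sets $\Sigma_i+I$, so it suffices to bound
finite subsums uniformly. For finite $J\subset J(n,a)$, Lemma \ref{lac} gives
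\begin{equation}\label{sup}
\Big\|\sum_{i\in J}\tilde w_i\Big\|_{p,\gamma}\lesssim
\max_{i\in J}\|w_i\|_\infty\Lambda_p(\Sigma_i+I,\gamma).
\end{equation}
By (b) and \eqref{triv}, this is $\lesssim C_RN^{1/2}$ for every $\gamma$, which proves
the first half of \eqref{glue}.

Now let $\gamma\in K_n$. By \eqref{sup}, the indices for which the first alternative of
(c) holds contribute $\lesssim1/R$. Let $J$ be a finite set of indices for which the
second one holds. Put $q=\max(p,6)$. For $0\leq{\rm Re}\,\zeta\leq\frac12-\frac1q$,
consider
$$w^{(\zeta)}=C_R^{-1}N^\alpha\sum_{i\in J}D_i^{\alpha-\zeta}w_i.$$
By (b), $|w^{(\zeta)}|\leq D_i^{-{\rm Re}\,\zeta}$ on $\Sigma_i$. If
${\rm Re}\,\zeta=0$, then $\|\tilde w^{(\zeta)}\|_{2,\gamma}\leq1$. If
${\rm Re}\,\zeta=\frac12-\frac1q$, then (b) and Lemma \ref{lac} give
$\|M_{w^{(\zeta)}}:L_2\to L_q\|\lesssim1$. Lemma \ref{cent}, applied to
$\bigcup_{i\in J}\Sigma_i$, then yields
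$\|\tilde w^{(\zeta)}\|_{q,\gamma}\lesssim N^{1/q}$. By Stein's interpolation theorem,
$$\|\tilde w^{(\alpha)}\|_{p,\gamma}\lesssim N^{\alpha/(q/2-1)}\leq N^{\alpha/2}.$$
Thus $\|\sum_{i\in J}\tilde w_i\|_{p,\gamma}\lesssim C_RN^{-\alpha/2}\leq1/R$, and
\eqref{glue} is proved.

It remains to take care of $\theta=0$. If $0\in B$, put $\phi_{n,0}=0$. If $0\notin B$,
then $K_n$ contains no rational matrix. Fix an integer $H\geq2$. By compactness, there is
$\eta>0$ such that every $\gamma\in K_n$ has an entry $t$ with $|lt|_\bT\geq\eta$ for
$0<l<H$. For $L$ a large multiple of $H$, we get $\Delta_{[0,L),[0,H)}(t)\leq2/H$. By
Lemma \ref{two} and \eqref{triv}, the cube $E=[0,L)^d$ satisfies
$$\Lambda_p(E,\gamma)\leq(2/H)^{\alpha/4}|E|^\alpha\leq4^{-n}|E|^\alpha
\qquad(\gamma\in K_n)$$
if $H$ is large. On the commutative torus, $\|\sum_Ez^m\|_p\gtrsim|E|^{1-1/p}$, while
$\|\sum_E\eps_mz^m\|_p\lesssim|E|^{1/2}$ for suitable signs. Let $\phi_{n,0}$ be a
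translate of $(|E|^{-\alpha}\eps_m)_{m\in E}$. We include these cubes in the successive
translations above, so that all the supports are disjoint. Then $\phi_{n,0}$ satisfies
\eqref{glue}, and it satisfies (a) at $\theta=0$ with $x$ supported in its cube.

Finally, put
$$\phi=\sum_{n\geq1}2^n\sum_{a=0}^d\phi_{n,a}.$$
By \eqref{glue}, $\|\phi\|_{p,\gamma}<\infty$ for every $\gamma\in B$. If
$\theta\notin B$ is reduced, then (a) and the disjointness of the supports give
$\|\phi\|_{p,\theta}\gtrsim2^n$ for all $n$. So $B_p(\phi)$ and $B$ contain the same
reduced matrices. Both sets are stable under rational translations, hence they are equal.
\end{proof}

\section{Comparison of norms, $1\leq p\leq\infty$}

For an irrational torus, the estimate in Proposition \ref{rat} cannot be improved.

\begin{thm}\label{exact}
Let $1\leq p\leq\infty$, $p\neq2$, and $\gamma,\theta\in\Theta_d$ with
$\gamma\notin\Q_d$. Then
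$$C_p(\gamma,\theta)=\min\big\{\ind(\theta-\gamma),\ind(\theta+\gamma)\big\}^{\alpha}.$$
\end{thm}

\begin{proof}
The upper bound is Proposition \ref{rat}. For the lower bound we may assume
$1\leq p<2$, so that Lemma \ref{transf} is available.

Let $\beta_n=[1/2]^{\oplus n}$. As $\beta_n=-\beta_n$ modulo 1, the algebra
$L_\infty(\bT^{2n}_{\beta_n})$ has a trace preserving anti-automorphism that fixes the
generators. It is a multiplier $M_\psi$ with $\psi=\pm1$, and it is isometric on $L_p$. By
Fubini's theorem, $\|\psi\tens1\|_{p,\beta_n\oplus0}=1$. For $N\leq2^n$, the algebra
contains matrix units $(f_{ij})_{i,j\leq N}$, and the $f'_{ij}=M_\psi(f_{ji})$ are again
matrix units with the same traces. The element $\sum f_{ji}\tens e_{ij}$ is a partial
isometry. Its image $\sum f'_{ij}\tens e_{ij}$ is $N$ times a projection, whose trace is
$N^{-2}$ times that of the support of the partial isometry. As $M_\psi$ is an involution,
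we get the familiar bound for the transposition,
\begin{equation}\label{transp}
\|M_\psi\tens Id_{M_N}\|_{B(L_p)}\geq N^{2\alpha}.
\end{equation}
We distinguish three cases.

\smallskip
\emph{Case 1: $\theta=\pm\gamma+r$ with $r\in\Q_d$.} Since $2\gamma\notin\Q_d$, only one
sign is possible, and we may assume that it is $+$. Let $\ind(r)=N^2$, let $q$ be a common
denominator for $r$, and take $2^n\geq N$. By Lemma \ref{weyl}(i), we can approximate
$\beta_n\oplus0\in\Theta_{2n+d}$ in $\gamma$, with $j_\nu\be_i\in q\bZ^d$ for $i\leq2n$ and
$j_\nu\be_{2n+i}\in\be_i+q\bZ^d$. The same sequence approximates $\beta_n\oplus r$ in
$\theta$. As $L_\infty(\bT^d_r)$ contains $M_N$, Lemma \ref{transf} and \eqref{transp} give
$C_p(\gamma,\theta)\geq\|\psi\tens1\|_{p,\beta_n\oplus r}\geq N^{2\alpha}$.

\smallskip
\emph{Case 2: $\theta\notin\bZ\gamma+\Q_d$.} Choose $\ell$ with $\ell(\gamma)=1$ and
$\ell(\theta)=t\notin\bZ$, and let $c\geq2$ be the denominator of $t$. Apply Lemma
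\ref{weyl}(ii) to $\beta=\beta_n\oplus[1]^{\oplus k}$. We approximate $\beta_n\oplus0$ in
$\gamma$ and $t\beta_n\oplus[t]^{\oplus k}$ in $\theta$. So $C_p(\gamma,\theta)$ is at least
the norm of $M_\psi\tens Id$ on $L_p(L_\infty(\bT^{2n}_{t\beta_n})\tens M_{c^k})$. The
supremum of these norms over $k$ is the completely bounded norm of $M_\psi$ \cite{P}. It does
not depend on the parameter of the torus (\cite{CXY}, or \cite[Proposition 2.1]{R}), so it is
at least $4^{n\alpha}$ by \eqref{transp}. Hence $C_p(\gamma,\theta)=\infty$.

\smallskip
\emph{Case 3: $\theta\in a\gamma+\Q_d$ with $a\in\bZ$, $|a|\neq1$.} Take a divisor $b\geq2$ of
$a$, with $b=2$ if $a=0$. By Lemma \ref{weyl}(ii), we approximate $\beta=[1/b]^{\oplus n}$ in
$\gamma$ and $0$ in $\theta$. Let $\phi$ be the tensor product of $n$ copies of
$(k,l)\mapsto e(kl/b)$. It is $b$-periodic and unimodular, so in \eqref{fib} it acts fiberwise
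by a unitary of $L_2(M_{b^n})$. This gives $\|\phi\|_{p,\beta}\leq b^{n\alpha}$. On $\bT^{2n}$,
$M_\phi$ is the convolution by a measure with $b^{2n}$ atoms, each of modulus $b^{-n}$. Testing
on the indicator of a small cube, we get $\|\phi\|_{p,0}\geq b^{2n/p-n}=b^{2n\alpha}$. Thus
$C_p(\gamma,\theta)\geq b^{n\alpha}$ for all $n$.
\end{proof}

\begin{cor}
Let $1\leq p\leq\infty$, $p\neq2$. Then $\M_p(\gamma)=\M_p(\theta)$ if and only if
$\theta\in\pm\gamma+\Q_d$. The inclusion $\M_p(\gamma)\subsetneq\M_p(\theta)$ holds if and only
if $p\in\{1,\infty\}$, $\gamma\in\Q_d$ and $\theta\notin\Q_d$.
\end{cor}

\begin{proof}
Proposition \ref{rat} and Theorem \ref{exact} leave only the case $\gamma\in\Q_d$,
$\theta\notin\Q_d$, where $\M_p(\theta)\not\subset\M_p(\gamma)=\M_p(0)$. For $1<p<\infty$, the
other inclusion fails by Theorem \ref{main} with $B=\Q_d$. For $p\in\{1,\infty\}$ it holds,
because $\M_p(0)$ consists of Fourier transforms of measures.
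\end{proof}

When $\gamma=0$ the exponent is halved. This gives estimates of the kind left open in
\cite[Remark 3.10]{R}.

\begin{prop}
For $1<p<\infty$ there is $c>0$, depending only on $p$, such that
$c\,\ind(r)^{\alpha/2}\leq C_p(0,r)\leq\ind(r)^{\alpha/2}$ for all $r\in\Q_d$.
\end{prop}

\begin{proof}
Assume $p\geq2$ and write $\ind(r)=N^2$. A bounded operator on $L_p(\bT^d)$ extends with the same
norm to functions with values in the Hilbert space $L_2(M_N)$. With \eqref{fib}, this gives the
upper bound. Choosing $j_\nu$ in the same residue classes as in Case 1, we approximate $0$ in $0$
and $0\oplus r\in\Theta_{2N+d}$ in $r$. On $\bZ^{2N}$, let $\psi(\be_i+\be_{N+j})=e(-ij/N)$ for
$1\leq i,j\leq N$, and $\psi=0$ elsewhere. By Khintchine's inequality, used twice,
$\|\psi\tens1\|_{p,0}$ is bounded in terms of $p$ only. On the other hand, $M_\psi\tens Id_{M_N}$
sends the matrix $(e(ij/N)z_iz_{N+j})$, which is $\sqrt N$ times a unitary, to $(z_iz_{N+j})$, which
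has rank one and norm $N$. So $\|\psi\tens1\|_{p,0\oplus r}\geq N^\alpha$, and Lemma \ref{transf}
concludes.
\end{proof}

\begin{rk}
Theorem \ref{main} does not extend as it stands to $p\in\{1,\infty\}$, since there $0\in B_p(\phi)$
forces $B_p(\phi)=\Theta_d$. We do not know whether this is the only additional restriction. Nor do
we know the order of $C_p(\gamma,\theta)$ for a general pair of rational matrices.
\end{rk}

\end{document}
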